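\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\msum}{msum}

\begin{document}

\title{On the discrepancy of consecutive sums in cyclic permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $1,2,\dots,n$ around a circle and form the $n$ sums of $k$ consecutive entries. Anstee, Ferguson and Griggs showed that these sums can all be kept within $7/2$ of their mean if $\gcd(n,k)>1$, but for coprime $n$ and $k$ their upper and lower bounds can differ by a factor of order $k$. We find the least possible value of the largest sum for all coprime $n$ and $k$. We also show that the same formula gives the least possible two-sided deviation from the mean, except when it predicts $3/2$. In that case the answer is $3/2$ or $5/2$, and both values occur infinitely often.
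\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $a=(a_i)_{i\in\ZZ_n}$ be an arrangement of $1,2,\dots,n$ around a circle, and let $1\le k<n$. The sums of $k$ consecutive entries of $a$ have mean $k(n+1)/2$, and we denote their deviations from the mean by
\[
 D_i(a)=a_i+a_{i+1}+\dots+a_{i+k-1}-\frac{k(n+1)}{2}.
\]
How small these deviations can be made is measured by the quantities
\[
 \disc(n,k)=\min_a\max_i\abs{D_i(a)},\qquad \msum(n,k)=\min_a\max_i D_i(a).
\]
Clearly $\msum(n,k)\le\disc(n,k)$. Both are equal to $(n-1)/2$ for $k=1$. Both are unchanged when $k$ is replaced with $n-k$, as one sees by passing to complementary arcs and replacing $a_i$ with $n+1-a_i$. For coprime $n$ and $k$ we may therefore assume that $2\le k<n/2$.

The problem of finding $\disc(n,k)$ was taken up by Anstee, Ferguson and Griggs \cite{AFG}. They proved that $\disc(n,k)\le 7/2$ whenever $\gcd(n,k)>1$, so large values can only come from coprime pairs. For such a pair, let $s=s(n,k)$ be the least positive integer with
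\[
 sn\equiv\pm1\pmod k .
\]
It is shown in \cite{AFG} that
\begin{equation}\label{eq:AFG}
 \frac{k}{2s}\le\disc(n,k)\le k+6,
\end{equation}
and that the upper bound can be lowered to $k/2+9$ when $n$ is large in terms of $k$. As $n$ varies, $s$ runs through all integers in $[1,k/2]$ which are coprime to $k$. For a typical pair, these estimates thus place $\disc(n,k)$ somewhere between a constant and a multiple of $k$, and they leave the following question open.

\begin{question}\label{q:main}
 What are the values of $\disc(n,k)$ and $\msum(n,k)$ when $n$ and $k$ are coprime? In particular, is the lower bound in \eqref{eq:AFG} of the right order?
\end{question}

\subsection{} Earlier exact formulas for coprime pairs concern the case $s=1$, that is, $n\equiv\pm1\pmod k$. In this case $\disc(n,k)=k/2$ if $k$ is even \cite[Cor.~12]{AFG}, and Higashitani and Kurimoto \cite[Thm.~1.1]{HK} found $\msum(n,k)$ for all $k$. The latter authors set out to compute $\msum(n,k)$ in general. They did so for $k=3,4,6$, where coprimality forces $s=1$, while for $k=5$ and $s=2$ they obtained lower bounds only. Their paper also gives an account of the work of Morris, Stefanovi\'c and \v{Z}ivkovi\'c on small cases and on pairs with a common factor.

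\subsection{} If $n$ and $k$ are coprime then one of them is odd, so all deviations $D_i(a)$ lie in $\frac{n+1}{2}+\ZZ$. Accordingly, we round the lower bound in \eqref{eq:AFG} up and put
\[
 \lambda(n,k)=\min\left\{x\in\frac{n+1}{2}+\ZZ\ :\ x\ge\frac{k}{2s}\right\}.
\]
Our first result answers the one-sided part of Question \ref{q:main} in full.

\begin{theorem}\label{thm:A}
 Let $n$ and $k$ be coprime integers with $2\le k<n/2$. Then
 \[
  \msum(n,k)=\lambda(n,k).
 \]
\end{theorem}

The two-sided problem has the same answer, with one exceptional value.

\begin{theorem}\label{thm:B}
 Let $n$ and $k$ be coprime integers with $2\le k<n/2$. If $\lambda(n,k)\ne3/2$ then
 \[
  \disc(n,k)=\lambda(n,k).
 \]
 If $\lambda(n,k)=3/2$, that is, if $n$ is even and $k\le 3s$, then $\disc(n,k)\in\{3/2,5/2\}$.
\end{theorem}

In particular, the lower bound in \eqref{eq:AFG} is always within $3/2$ of the truth. Together with the bound of \cite{AFG} for $\gcd(n,k)>1$, Theorem \ref{thm:B} gives the exact value of $\disc(n,k)$ for every pair at which this value exceeds $7/2$.

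\subsection{} The exception in Theorem \ref{thm:B} cannot be removed.

\begin{theorem}\label{thm:C}
 Let $n$ and $k$ be coprime, with $n$ even and sufficiently large in terms of $k$. If $8/3<k/s<3$ then $\msum(n,k)=3/2$ and $\disc(n,k)=5/2$.
\end{theorem}

This applies, for instance, to $k=11$ and all large even $n\equiv\pm3\pmod{11}$. On the other hand, $\disc(n,5)=3/2$ for all $n>10$ with $n\equiv\pm2\pmod{10}$; see Example \ref{ex:five}. We do not decide between $3/2$ and $5/2$ for every exceptional pair.

\subsection{} The proofs rest on the fact that, up to sign and reindexing, summation over arcs of length $k$ is undone by summation over arcs of length $w$, where $kw\equiv\pm1\pmod n$. Instead of a permutation, we can therefore look for a cyclic sequence of small integers whose sums over arcs of length $w$ fill an interval. This reduction is made in Section \ref{sec:dual}. Its advantage is that, with $w$ held fixed, one can pass from $n$ to $n+2w$ without loss. Only a bounded range of ratios $n/w$ then remains, and in Section \ref{sec:upper} we cover it with explicit sequences. Theorem \ref{thm:C} is proved in Section \ref{sec:exc}.

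\subsection*{Notation}
Cyclic sequences of length $n$ are indexed by $\ZZ_n=\ZZ/n\ZZ$ and are listed starting from the index $0$. The \emph{$w$-sums} of such a sequence $x$ are the numbers
\[
 (S_wx)_j=x_j+x_{j+1}+\dots+x_{j+w-1},\qquad j\in\ZZ_n.
\]
A \emph{word} is a finite sequence of integers. Commas denote concatenation and exponents denote repetition, so that $(3^2,(2,1)^2)=(3,3,2,1,2,1)$. Words of equal length are added termwise, and adding a number to a word means adding it to each entry. We write $A_m=(0,1,0,1,\dots)$ for the alternating word of length $m$. We also put $e=(1,0,\dots,0)$ and $e'=(0,\dots,0,1)$, where the length is that of the word to which $e$ or $e'$ is added. All constants implicit in the notation $O(1)$ are absolute.

\section{The dual problem}\label{sec:dual}

\subsection{} Throughout this section, $n$ and $k$ are coprime integers with $2\le k<n/2$, and $s=s(n,k)$. Define the integer $w$ and the sign $\e\in\{-1,1\}$ by
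\begin{equation}\label{eq:w}
 kw=sn+\e,
\end{equation}
taking $\e=-1$ if $k=2$. Note that $w$ is coprime to $n$. Let $H(n,w)$ be the least integer $H$ such that
\[
 Hw\ge n-1\quad\text{and}\quad H\equiv n-1\pmod 2.
\]

\begin{lemma}\label{lem:arith}
 We have $2\le w<n/2$ and $H(n,w)=2\lambda(n,k)$.
\end{lemma}
\begin{proof}
 If $k=2$ then $2w=n-1$. If $k\ge3$ then $2s\le k-1$, so $2kw\le(k-1)n+2<kn$. In both cases $w<n/2$. Since $n\ge2k+1$, we also have $kw\ge2ks+s+\e$. Hence $w\ge2s\ge2$, and $w>2s$ if $\e=1$. In particular, $0\le s+\e<w$.

 By \eqref{eq:w}, every integer $H$ satisfies
 \[
  s(Hw-n+1)=w(Hs-k)+(s+\e).
 \]
 Therefore $Hw\ge n-1$ if and only if $Hs\ge k$, which gives the second claim.
\end{proof}

\subsection{} The objects dual to permutations are the following.

\begin{definition}
 A cyclic sequence $u$ of $n$ integers is \emph{$w$-complete} if its $w$-sums are $n$ consecutive integers, in some order.
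\end{definition}

If $u$ is $w$-complete and its least $w$-sum is $\sigma$, then its $w$-sums have mean $\sigma+(n-1)/2$. The mean of $u$ itself is therefore
\begin{equation}\label{eq:mean}
 \mu(u)=\frac{2\sigma+n-1}{2w}.
\end{equation}

\begin{lemma}\label{lem:inversion}
 Let $x$ be a cyclic sequence of $n$ real numbers with sum $0$. Then the $k$-sums of the sequence $\big((S_wx)_{iw}\big)_{i\in\ZZ_n}$ are a rearrangement of the entries of $\e x$. The same is true with $k$ and $w$ interchanged.
\end{lemma}
\begin{proof}
 Any $n$ consecutive entries of $x$ add up to $0$, and $kw\equiv\e\pmod n$. Hence
 \[
  \sum_{t=0}^{k-1}(S_wx)_{(i+t)w}=\sum_{l=0}^{kw-1}x_{iw+l}=
  \begin{cases}
   x_{iw}&\text{if }\e=1,\\
   -x_{iw-1}&\text{if }\e=-1.
  \end{cases}
 \]
 As $i$ runs through $\ZZ_n$, so does $iw$. The argument is symmetric in $k$ and $w$.
\end{proof}

Part (i) of the next lemma is a one-sided form of the lower bound in \cite[Thm.~11]{AFG}.

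\begin{lemma}\label{lem:dual}
 With the above notation, the following hold.
 \begin{itemize}
  \item[(i)] Every arrangement $a$ of $1,\dots,n$ satisfies $\max_iD_i(a)\ge\lambda(n,k)$.
  \item[(ii)] There is a $w$-complete sequence of length $n$ with entries in $[0,2\disc(n,k)]$.
  \item[(iii)] If $u$ is a $w$-complete sequence of length $n$, then there is an arrangement of $1,\dots,n$ whose deviations are the numbers $\mu(u)-u_j$, in some order.
 \end{itemize}
\end{lemma}
\begin{proof}
 Given an arrangement $a$, put $x=a-(n+1)/2$, so that $D_i(a)=(S_kx)_i$. By Lemma \ref{lem:inversion}, the $w$-sums of the sequence $(D_{ik}(a))_{i\in\ZZ_n}$ are the numbers
 \begin{equation}\label{eq:centred}
  -\frac{n-1}{2},\ -\frac{n-3}{2},\ \dots,\ \frac{n-1}{2}.
 \end{equation}
 Some deviation is therefore at least $(n-1)/(2w)$. It lies in $\frac{n+1}2+\ZZ$, so it is at least $H(n,w)/2=\lambda(n,k)$. This proves (i). If $a$ attains $\disc(n,k)$, then the numbers $u_i=D_{ik}(a)+\disc(n,k)$ are integers, and they form the sequence required in (ii).

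 For (iii), put $x=u-\mu(u)$. The $w$-sums of $x$ are the numbers \eqref{eq:centred}, so
 \begin{equation}\label{eq:perm}
  a_i=\frac{n+1}{2}-\e\,(S_wx)_{iw}
 \end{equation}
 defines an arrangement of $1,\dots,n$. By Lemma \ref{lem:inversion}, its deviations are a rearrangement of the entries of $-x$.
\end{proof}

\subsection{} Both of our main results now reduce to a statement in which $k$ plays no part.

\begin{proposition}\label{prop:main}
 Let $n$ and $w$ be coprime integers with $2\le w<n/2$, and put $H=H(n,w)$. Then there exists a $w$-complete sequence of length $n$ and mean $H/2$ whose entries lie in $[0,H]$ if $H\ne3$, and in $[0,4]$ if $H=3$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}, assuming Proposition \ref{prop:main}]
 Write $\lambda=\lambda(n,k)$. By Lemma \ref{lem:dual}(i) we have $\lambda\le\msum(n,k)\le\disc(n,k)$. By Lemma \ref{lem:arith}, Proposition \ref{prop:main} applies with $H=2\lambda$, and Lemma \ref{lem:dual}(iii) turns the resulting sequence into an arrangement. The deviations of this arrangement lie in $[-\lambda,\lambda]$ if $\lambda\ne3/2$, and in $[-5/2,3/2]$ if $\lambda=3/2$. Since $\disc(n,k)\in\lambda+\ZZ$, both theorems follow.
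\end{proof}

\begin{example}
 For $n=13$ and $k=5$ we have $s=2$, $w=5$, $\e=-1$ and $\lambda(n,k)=2$. The sequence $u=(1,1,1,0,1,3,4,4,2,3,2,2,2)$ has mean $2$, and its $5$-sums are
 \[
  4,6,9,12,14,16,15,13,11,10,8,7,5.
 \]
 Formula \eqref{eq:perm} yields the arrangement $(1,13,5,6,10,2,11,7,3,12,4,9,8)$, all of whose $5$-sums lie between $33$ and $37$.
\end{example}

\section{Upper bound}\label{sec:upper}

\subsection{} In this section we prove Proposition \ref{prop:main}. Throughout, $n$ and $w$ are coprime and $2\le w<n/2$. Thus $n$ is not a multiple of $w$, and $w$ is odd whenever $n$ is even. We argue by induction on $n$, with the following inductive step.

\begin{lemma}\label{lem:insert}
 Suppose that there is a $w$-complete sequence of length $n$ and mean $\mu$ with entries in $[0,H]$. Then there is a $w$-complete sequence of length $n+2w$ and mean $\mu+1$ with entries in $[0,H+2]$.
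\end{lemma}
\begin{proof}
 Let $T$ be the block of $w$ consecutive entries with the largest sum, and let $m$ be that sum. Replace $T$ with the word
 \[
  (T+e',\ T+2,\ T).
 \]
 This word begins with the first $w-1$ entries of $T$ and ends with $T$. Hence the $w$-sums which start outside its first $2w$ positions are exactly the $w$-sums of the original sequence. Those which start in its first $2w$ positions are, in order,
 \[
  m+1,\ m+3,\ \dots,\ m+2w-1,\quad m+2w,\ m+2w-2,\ \dots,\ m+2.
 \]
 So the new sequence is $w$-complete, and its mean is $\mu+1$ by \eqref{eq:mean}.
\end{proof}

\begin{remark}
 Under \eqref{eq:perm}, the $2w$ new values become $w$ pairs of neighbouring entries, all with the same sum. Such pairs are a familiar tool for controlling consecutive sums; see for instance \cite[Prop.~1.1]{Kon}.
\end{remark}

The induction starts from the sequences in the next proposition.

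\begin{proposition}\label{prop:base}
 In each of the cases listed below there is a $w$-complete sequence of length $n$ with the stated mean and with entries in the stated interval.
 \[
 \begin{array}{c|c|c|c|c}
  \text{case}&\text{length}&\text{parity of }n&\text{mean}&\text{entries}\\ \hline
  \mathrm{(a)}&n=2w+1&\text{odd}&1&[0,2]\\
  \mathrm{(b)}&n=3w+1&\text{even}&3/2&[0,3]\\
  \mathrm{(c)}&2w<n<3w&\text{odd}&2&[0,4]\\
  \mathrm{(d)}&2w<n<3w&\text{even}&3/2&[0,4]\\
  \mathrm{(e)}&3w<n<4w&\text{odd}&2&[0,4]\\
  \mathrm{(f)}&3w<n<4w&\text{even}&5/2&[0,5]\\
  \mathrm{(g)}&4w<n<5w&\text{even}&5/2&[0,5]
 \end{array}
 \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:main}, assuming Proposition \ref{prop:base}]
 Fix $w$ and note that $H(n-2w,w)=H(n,w)-2$.

 Suppose that $n$ is odd, so that $H$ is even. If $n=2w+1$ then $H=2$ and we use (a). If $2w+1<n<4w$ then $H=4$ and we use (c) or (e). If $n>4w$, we apply Lemma \ref{lem:insert} to the sequence of length $n-2w$ given by the inductive hypothesis.

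 Suppose that $n$ is even, so that $H$ is odd. If $n\le3w+1$ then $H=3$ and we use (d) or (b). If $3w+1<n<5w$ then $H=5$ and we use (f) or (g). If $n=5w+1$ then again $H=5$, and we apply Lemma \ref{lem:insert} to the sequence in (b). Finally, if $n>5w+1$ then $H-2\ge5$. The inductive hypothesis then gives a sequence of length $n-2w$ with entries in $[0,H-2]$, and Lemma \ref{lem:insert} applies once more.
\end{proof}

\subsection{} It remains to prove Proposition \ref{prop:base}. In case (a) we take $u=(0^w,1,2^w)$, whose $w$-sums are
\[
 0,\quad 1,3,\dots,2w-1,\quad 2w,2w-2,\dots,2.
\]
In case (b) we take $u=(0^w,1,3^w,2-A_w)$. Since $w$ is odd, its $w$-sums are
\[
 0,\quad 1,4,\dots,3w-2,\quad 3w,3w-1,3w-3,3w-4,\dots,3,2.
\]
In both cases the mean is as claimed, by \eqref{eq:mean}.

In the other cases the $w$-sums will also first increase and then decrease, and it is easier to describe their increments. Let $g$ and $h$ be words of positive integers, of total length $n$. Consider the walk which starts at $0$, goes up by the successive entries of $g$, and then goes down by the successive entries of $h$. We call $(g\mid h)$ a \emph{tour} if this walk ends at $0$ and visits each of $1,\dots,n-1$ exactly once. We say that a cyclic sequence $u$ of length $n$ \emph{follows} $(g\mid h)$ if
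\[
 (u_{j+w}-u_j)_{j=0}^{n-1}=(g,-h).
\]
We have $u_{j+w}-u_j=(S_wu)_{j+1}-(S_wu)_j$. Hence an integer sequence which follows a tour is $w$-complete, and its least $w$-sum $\sigma$ is the sum of its first $w$ entries.

\subsection{} We begin with the shortest sequences.

\begin{proof}[Proof of Proposition \ref{prop:base}, cases (c) and (d)]
 Write $n=2w+r$ and $d=w-r$, so that $r,d\ge1$ and $n=3r+2d$. Put
 \[
  g=(2,3^{r-1},2^d),\qquad h=(1,2^{d-1},(2,1)^r).
 \]
 Below $3r$, the corresponding walk visits the positive integers congruent to $2$ modulo $3$ on the way up, and the others on the way down. From $3r$ onwards, it visits $3r+1,3r+3,\dots,n-1$ on the way up and $n-2,n-4,\dots,3r$ on the way down. So $(g\mid h)$ is a tour. Let $u=(B,B+g,R)$, where
 \begin{align*}
  B&=(1^d,1-A_r),&R&=(2^r)&&\text{if $r$ is odd},\\
  B&=(1-A_d,0^r),&R&=2-A_r&&\text{if $r$ is even}.
 \end{align*}
 To see that $u$ follows $(g\mid h)$, we need to check that
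 \begin{equation}\label{eq:check1}
  (B+g,R)-(R,B)=h.
 \end{equation}
 The first $w$ entries of $h$ form the word $(2^d,2-A_r)-e$. The last $r$ entries form the word $1+A_r$ if $r$ is odd, and $2-A_r$ if $r$ is even. These last $r$ entries visibly agree with the left hand side of \eqref{eq:check1}. For the first $w$ entries, note that $g-(2^r,1^d)=(1^w)-e$. If $r$ is odd, the left hand side begins with
 \[
  B+g-(2^r,1^d)=(2^d,2-A_r)-e.
 \]
 If $r$ is even then $w$ and $d$ are odd, and so
 \begin{equation}\label{eq:alt}
  (A_r,A_d)=A_w=(A_d,1-A_r).
 \end{equation}
 The left hand side of \eqref{eq:check1} then begins with
 \[
  B+g-(2-A_r,1-A_d)=B+(A_d,1-A_r)+1-e=(2^d,2-A_r)-e.
 \]
 This proves \eqref{eq:check1}.

 All entries of $u$ lie in $[0,4]$. If $r$ is odd then $\sigma=w-(r-1)/2$, and \eqref{eq:mean} gives $\mu(u)=2$. If $r$ is even then $\sigma=(d+1)/2$ and $\mu(u)=3/2$.
\end{proof}

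\subsection{} For lengths between $3w$ and $4w$, we move the steps of size $3$ to the middle of the ascent.

\begin{proof}[Proof of Proposition \ref{prop:base}, cases (e) and (f)]
 Write $n=4w-r$ and $d=w-r$, so that $r,d\ge1$ and $n=3r+4d$. Put
 \[
  g=(2^{d+1},3^{r-1},2^d),\qquad h=(1,2^{d-1},(2,1)^{r-1},2^{d+1},1).
 \]
 On the way up, the walk visits every second integer from $0$ to $2d+2$, then every third integer up to $2d+3r-1$, and then every second integer up to $n-1$. On the way down it visits $n-2,n-4,\dots,2d+3r$, then the remaining integers down to $2d+3$, and then $2d+1,2d-1,\dots,1$. So $(g\mid h)$ is a tour.

 Split $h$ into two words of length $w$, say $h=(h_1,h_2)$. Then
 \begin{equation}\label{eq:halves}
  h_1+e=(2^d,2-A_r),\qquad
  h_2+e'=
  \begin{cases}
   (1+A_r+e',\,2^d)&\text{if $r$ is odd},\\
   (2-A_r+e',\,2^d)&\text{if $r$ is even}.
  \end{cases}
 \end{equation}
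 Define words $P$ and $Q$, of lengths $d$ and $r$, by
 \begin{align*}
  P&=(0^d),&Q&=A_r+e'&&\text{if $r$ is odd},\\
  P&=A_d,&Q&=(1^r)+e'&&\text{if $r$ is even},
 \end{align*}
 and put
 \[
  B=(P,Q),\qquad T=(Q+3-e,\ P+4),\qquad u=(B,\ P+2,\ T,\ B+h_2).
 \]
 The sequence $u$ has length $3w+d=n$. The first $w+d$ differences $u_{j+w}-u_j$ form the word $(P+2,T)-(P,Q,P+2)=g$, and the last $w$ form the word $-h_2$. Thus $u$ follows $(g\mid h)$ provided that $T-B=h_1+h_2$, or equivalently
 \begin{equation}\label{eq:check2}
  (T+e)-(h_2+e')=(B-e')+(h_1+e).
 \end{equation}
 We evaluate both sides using \eqref{eq:halves}. If $r$ is odd, both are equal to $(2^w)$. If $r$ is even, the left hand side is $2+(A_r,A_d)$ and the right hand side is $2+(A_d,1-A_r)$. These agree by \eqref{eq:alt}, since $d$ is again odd.

 The entries of $B+h_2$ lie between the corresponding entries of $B$ and $T$. Hence all entries of $u$ lie in $[0,4]$ if $r$ is odd, and in $[0,5]$ if $r$ is even. In the former case $\sigma=(r+1)/2$, and \eqref{eq:mean} gives $\mu(u)=2$. In the latter case $\sigma=(d-1)/2+r+1$ and $\mu(u)=5/2$.
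\end{proof}

\subsection{} The last construction uses steps of size $3$ in both directions.

\begin{proof}[Proof of Proposition \ref{prop:base}, case (g)]
 Write $n=4w+r$. Here $r$ is even, $w$ is odd and $2\le r<w$, so $w=r+2c-1$ for some integer $c\ge1$. Put
 \[
  g=(3^{w-c},2^c,(2,1)^c,2^{r-1}),\qquad h=(1,2^{r-2},3^c,2^c,(2,1)^{w-c},1).
 \]
 The four parts of $g$ take the walk to $x_1=3(w-c)$, $x_2=x_1+2c$, $x_3=x_2+3c$ and $x_3+2(r-1)=n-1$. In decreasing order, the integers skipped on the way up are
 \begin{gather*}
  n-2,n-4,\dots,x_3+1,\qquad x_3-2,x_3-5,\dots,x_2+1,\\
  x_2-1,x_2-3,\dots,x_1+1,\qquad x_1-1,x_1-2,x_1-4,x_1-5,\dots,2,1.
 \end{gather*}
 These are the integers visited on the way down, so $(g\mid h)$ is a tour. Define
 \begin{align*}
  B&=((0,1)^c,0^{r-1}),&G&=(3^{w-c},2^c),\\
  R&=(4,3^{r-2},2^{2c}),&R'&=(2,(2,1)^{r/2-1},1).
 \end{align*}
 The first three of these words have length $w$, and the last has length $r$. Let
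 \[
  u=(B,\ B+G,\ G+2,\ R,\ R').
 \]
 The first $2w$ differences $u_{j+w}-u_j$ form the word $(G,2-B)=g$. Since $w-c=r-1+c$ and $B=(A_{2c-1},1,0^{r-1})$, the negatives of the remaining differences form the three words
 \begin{align*}
  G+2-R&=(1,2^{r-2},3^c,2^c),\\
  R-(R',A_{2c-1})&=2-A_w,\\
  R'-(1,0^{r-1})&=(1,(2,1)^{r/2-1},1).
 \end{align*}
 Their concatenation is $h$, because $w$ is odd and $(w+1)/2+r/2-1=w-c$. So $u$ follows $(g\mid h)$. Its entries lie in $[0,5]$, and \eqref{eq:mean} with $\sigma=c$ gives $\mu(u)=5/2$.
\end{proof}

This completes the proof of Proposition \ref{prop:main}, and with it the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\section{The exceptional value}\label{sec:exc}

\subsection{} We now show that the entry $4$ in case (d) of Proposition \ref{prop:base} cannot always be avoided.

\begin{proposition}\label{prop:exc}
 There is an absolute constant $C$ with the following property. If $n=3w-\delta$ and $C\le\delta\le w/3-C$, then there is no $w$-complete sequence of length $n$ with entries in $[0,3]$.
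\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:C}, assuming Proposition \ref{prop:exc}]
 Here $\lambda(n,k)=3/2$, so the value of $\msum(n,k)$ is given by Theorem \ref{thm:A}. With $w$ as in \eqref{eq:w}, we have
 \[
  3w-n=\left(3-\frac ks\right)w+\frac{\e}{s},\qquad \frac1s\le3-\frac ks\le\frac13-\frac1{3s}.
 \]
 Hence Proposition \ref{prop:exc} applies once $n$ is large in terms of $k$. By Lemma \ref{lem:dual}(ii) we have $\disc(n,k)\neq3/2$, and so $\disc(n,k)=5/2$ by Theorem \ref{thm:B}.
\end{proof}

\subsection{} The idea behind Proposition \ref{prop:exc} is as follows. The block with the least sum consists mostly of zeros, and the block with the largest sum consists mostly of threes. This forces the $w$-sums to cross some range of values quickly, both on the way up and on the way down. The two crossings then have too few terms to cover that range.

\begin{proof}[Proof of Proposition \ref{prop:exc}]
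 Suppose that $u$ is such a sequence and that $C$ is large; the implicit constants below do not depend on $C$. Let $b_j=(S_wu)_j-\sigma$, where $\sigma$ is the least $w$-sum. Then $b$ is a cyclic arrangement of $0,1,\dots,n-1$ with $\abs{b_{j+1}-b_j}\le3$. Rotating $u$, and reversing it if necessary, we may assume that $b_0=b_n=0$ and $b_p=n-1$ with $0<p\le n/2$. We call $b_0,\dots,b_p$ the \emph{ascent} and $b_p,\dots,b_n$ the \emph{descent}. Put
 \[
  x=p-w,\qquad q=n-p-w,\qquad y=w-q=\delta+x.
 \]
 Since $p\le n/2$, we have $q\ge x$ and $q>0$. Since $3p\ge n-1$, we have
 \begin{equation}\label{eq:x}
  x\ge-(\delta+1)/3,
 \end{equation}
 and in particular $y>0$.

 \medskip
 \textbf{Step 1.} \textit{The ascent and the descent are almost monotone.}

 We claim that $b_j\ge b_i-3$ for $0\le i<j\le p$. Otherwise, each of the four disjoint open intervals of indices $(0,i)$, $(i,j)$, $(j,p)$, $(p,n)$ would contain an index at which $b$ takes one of the three values $b_j+1,b_j+2,b_j+3$, which is impossible. In the same way, $b_j\le b_i+3$ for $p\le i<j\le n$.

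 Suppose that $0\le i\le p\le j\le n$ and $b_j=b_i+O(1)$. Then $b$ is at most $b_i+O(1)$ at the indices outside $[i,j]$, and at least $b_i-O(1)$ at the indices inside. Counting the values below $b_i$, we obtain
 \begin{equation}\label{eq:count}
  b_i=i+(n-j)+O(1).
 \end{equation}

 Define the \emph{loss} of the $j$-th step to be $\ell_j=3-(b_{j+1}-b_j)$ if $0\le j<p$, and $\ell_j=3-(b_j-b_{j+1})$ if $p\le j<n$. All losses are non-negative. Consider a piece of the ascent and a piece of the descent, each of which joins the values $v+O(1)$ and $v+z+O(1)$. Applying \eqref{eq:count} at both ends, we see that together they have $z+O(1)$ steps. Hence
 \begin{equation}\label{eq:loss}
  \text{the total loss of the two pieces is }3z-2z+O(1)=z+O(1).
 \end{equation}

 \medskip
 \textbf{Step 2.} \textit{Two particular pieces have small loss.}

 For $0\le t<w$ put $\beta_t=u_t$ and $\tau_t=3-u_{p+t}$. These $2w$ numbers are non-negative, and
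 \begin{equation}\label{eq:budget}
  \sum_{t=0}^{w-1}(\beta_t+\tau_t)=3w-(b_p-b_0)=\delta+1.
 \end{equation}
 Since $b_{j+1}-b_j=u_{j+w}-u_j$, we have
 \begin{align}
  \ell_j&=\beta_j+\tau_{j-x}&&\text{for }\max(x,0)\le j<\min(w,p),\label{eq:I}\\
  \ell_{p+q+t}&=\beta_t+\tau_{q+t}&&\text{for }0\le t<y.\label{eq:J}
 \end{align}
 Let $I$ be the piece of the ascent formed by the steps in \eqref{eq:I}, and let $J$ be the piece of the descent formed by the steps in \eqref{eq:J}. By \eqref{eq:budget}, each of them has total loss at most $\delta+1$. The piece $J$ runs from $b_{p+q}$ to $b_{n-q}$. Writing $L_J$ for its total loss, we see that it falls by
 \begin{equation}\label{eq:fall}
  b_{p+q}-b_{n-q}=3y-L_J\ge2\delta+3x-1.
 \end{equation}

 \medskip
 \textbf{Step 3.} \textit{We have $x\le O(1)$.}

 Assume that $x>0$. Then $I$ runs from $b_x$ to $b_w$ and rises by at least $3(w-x)-\delta-1$. The ascent has $x$ steps before $I$ and $x$ steps after it, while the descent has $q\ge x$ steps before $J$ and $q$ steps after it. The values of $b$ are distinct, so by Step 1 the endpoints of both pieces have values in $[x-O(1),\,n-x+O(1)]$. By \eqref{eq:fall}, there is therefore an interval of values crossed by both pieces whose length is at least
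 \[
  \big(3(w-x)-\delta\big)+(2\delta+3x)-(n-2x)-O(1)=2\delta+2x-O(1).
 \]
 By \eqref{eq:loss}, the total loss of $I$ and $J$ is then at least $2\delta+2x-O(1)$. It is also at most $2\delta+2$, which proves the claim.

 \medskip
 \textbf{Step 4.} \textit{We have $\delta\le O(1)$.}

 Choose indices $i,i'\in[0,p]$ with $\abs{b_i-b_{n-q}}\le3$ and $\abs{b_{i'}-b_{p+q}}\le3$. By \eqref{eq:x} and \eqref{eq:fall} we have $b_{i'}-b_i\ge\delta-O(1)$, so $i<i'$ by Step 1. From \eqref{eq:count} we get
 \[
  b_i=i+q+O(1),\qquad n-b_{i'}=(p-i')+q+O(1).
 \]
 On the other hand, $b_i\le3i$ and $n-1-b_{i'}\le3(p-i')$. Hence $i$ and $p-i'$ are both at least $q/2-O(1)$. By Step 3 and the assumption on $\delta$,
 \[
  \frac q2-y=\frac{w-3\delta-3x}{2}\ge\frac{3C}{2}-O(1).
 \]
 As $C$ is large, it follows that $y\le i<i'\le p-y=w-\delta$.

 Let $I'$ be the piece of the ascent from $b_i$ to $b_{i'}$. It is contained in $I$, and by \eqref{eq:I} its losses involve only the $\beta_t$ with $y\le t<p$ and the $\tau_t$ with $\delta\le t<q$. By \eqref{eq:J}, the losses of $J$ involve only the $\beta_t$ with $t<y$ and the $\tau_t$ with $t\ge q$. Moreover, if $x<0$ then $\beta_{p+t}+\tau_t=3$ for $0\le t<-x$. None of these terms has been used so far, since $-x<\delta$ by \eqref{eq:x}. So \eqref{eq:budget} shows that the total loss $L$ of $I'$ and $J$ satisfies
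 \[
  L\le\delta+1+3\min(x,0).
 \]
 However, \eqref{eq:loss} and \eqref{eq:fall} give $L=3y-L_J+O(1)\ge3y-L-O(1)$. Therefore
 \[
  3\delta+3x=3y\le2L+O(1)\le2\delta+6\min(x,0)+O(1).
 \]
 Since $6\min(x,0)\le3x$, we conclude that $\delta\le O(1)$. For large $C$ this contradicts $\delta\ge C$.
\end{proof}

\subsection{} The value $3/2$ also occurs infinitely often. For $k=3$ this follows from \cite[Thm.~4]{AFG}. The next example treats $k=5$.

\begin{example}\label{ex:five}
 Let $k=5$, and let $n>10$ satisfy $n\equiv\pm2\pmod{10}$. If $n=10m+2$ then $w=4m+1$, and we take
 \[
  B=(0^m,1^m,0^{2m},1),\qquad T=(3^{2m},2^m,3^m,2),\qquad R=((1,2)^m).
 \]
 The words $g=T-B$ and $h=(T,R)-(R,B)$ are
 \[
  g=(3^m,2^{2m},3^m,1),\qquad h=((2,1)^m,2^{2m},(2,1)^m,1).
 \]
 If $n=10m-2$ then $w=4m-1$, and we take
 \[
  B=(0^m,1^m,0^{2m-1}),\qquad T=(3^{2m},2^m,3^{m-1}),\qquad R=(2,(2,1)^{m-1},1),
 \]
 for which
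 \[
  g=(3^m,2^{2m},3^{m-1}),\qquad h=(1,(1,2)^{m-1},2^{2m-1},(2,1)^m,1).
 \]
 In both cases the walk visits on the way down exactly the integers skipped on the way up, so $(g\mid h)$ is a tour. Hence $(B,T,R)$ is $w$-complete. Its entries lie in $[0,3]$, and its mean is $3/2$ by \eqref{eq:mean}. By Lemma \ref{lem:dual}, $\disc(n,5)=3/2$.

 Combining this with Theorems \ref{thm:A} and \ref{thm:B}, we find that for all $n>10$ not divisible by $5$,
 \[
  \disc(n,5)=\msum(n,5)=
  \begin{cases}
   3&\text{if }n\equiv\pm1\pmod{10},\\
   3/2&\text{if }n\equiv\pm2\pmod{10},\\
   2&\text{if }n\equiv\pm3\pmod{10},\\
   5/2&\text{if }n\equiv\pm4\pmod{10}.
  \end{cases}
 \]
\end{example}

\section{Closing remarks}

\subsection{} For coprime pairs, the only point left undecided is which of two values $\disc(n,k)$ takes when $n$ is even and $2<k/s<3$. By Lemma \ref{lem:dual}, this amounts to the following question.

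\begin{question}
 For which coprime $n$ and $w$, with $n$ even and $2w<n<3w$, is there a $w$-complete sequence of length $n$ and mean $3/2$ with entries in $\{0,1,2,3\}$?
\end{question}

The sequences in Example \ref{ex:five} have $n/w\to5/2$, whereas Proposition \ref{prop:exc} excludes every limiting ratio in $(8/3,3)$. We do not know whether the obstruction extends to all of $(5/2,3)$.

\subsection{} For fixed $k$ and for $n>2k$ coprime to $k$, Theorem \ref{thm:A} shows that $\msum(n,k)$ depends only on $n$ modulo $2k$. By Theorem \ref{thm:B}, the same is true of $\disc(n,k)$ outside the exceptional case. One may ask whether this regularity eventually holds in all cases, including those where $n$ and $k$ have a common factor.

\begin{question}
 Is it true for every $k\ge2$ that $\disc(n+2k,k)=\disc(n,k)$ for all sufficiently large $n$?
\end{question}

\begin{thebibliography}{AFG02}

\bibitem[AFG02]{AFG}
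R.~Anstee, R.~Ferguson and J.~R.~Griggs.
\newblock Permutations with low discrepancy consecutive $k$-sums.
\newblock \emph{J. Combin. Theory Ser. A}, 100(2):302--321, 2002.

\bibitem[HK19]{HK}
A.~Higashitani and K.~Kurimoto.
\newblock Permutations with small maximal $k$-consecutive sums.
\newblock arXiv:1801.00416v4, 2019.

\bibitem[Kon21]{Kon}
J.~Konieczny.
\newblock On consecutive sums in permutations.
\newblock \emph{J. Comb.}, 12(3):413--477, 2021.

\end{thebibliography}

\end{document}
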